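\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
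\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Pg}{P_{\mathrm g}}
\newcommand{\mue}{\mu_{\mathrm e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\df}{\coloneqq}
\newcommand{\pl}{\preccurlyeq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Steady states of Doppler laser cooling with quantum recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lindblad equation for an atom with a nondegenerate ground state in counterpropagating laser beams, with quantized momentum and photon recoil. No semiclassical, low-intensity or adiabatic approximation is made. In dimension one, we show that a steady state exists if and only if the detuning lies below an explicit threshold, which depends on neither the intensity nor the linewidth. The steady state is unique, attracts every initial state, and has an exact power-law momentum tail. This proves predictions of Castin, Wallis and Dalibard, and extends them to standing waves of arbitrary intensity. In dimensions two and three, when beams on different axes have orthogonal polarizations, we show that there is no steady state for any value of the parameters.
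\end{abstract}

\maketitle

\section{Introduction}

Doppler cooling, proposed in \cite{HS75} and realized as three-dimensional optical molasses in \cite{Chu85}, is the basic mechanism by which light slows atoms. Its standard theory replaces the quantum master equation by a Fokker--Planck equation; see \cite{Ste86}. A theory with quantized momentum was given by Castin, Wallis and Dalibard \cite{CWD89} for two beams with opposite circular polarizations. Such beams cannot exchange photons coherently, and at low intensity the problem reduces to a rate equation. A large-momentum expansion of this equation predicts power-law tails, and a threshold in the detuning beyond which there is no stationary distribution. Non-Gaussian distributions and the divergence of the mean kinetic energy were later observed in strontium \cite{Cha11}, and steady states at finite intensity have been computed numerically \cite{Pru11}. To our knowledge, the question of when the master equation has a steady state has not been settled by a proof in any dimension.

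In this paper we answer this question for one pair of beams with arbitrary polarizations, and for two or three pairs with mutually orthogonal polarizations. Let $\delta$ be the detuning in units of the recoil frequency, and $\xi$ the mean square recoil of a spontaneous photon along the beam. In dimension one everything is decided by
\begin{equation*}
\beta \,=\, \frac{2(1-\delta)}{1+\xi}\,.
\end{equation*}
A steady state exists exactly when $\beta>3$. In that case the probability of a momentum larger than $R$ is asymptotic to a positive multiple of $R^{3-\beta}$. These are the values predicted in \cite{CWD89}. Thus neither saturation nor the stimulated forces of a standing wave shift them.

A second pair of beams destroys the steady state, however negative the detuning. An atom with $p_1$ large and $p_2$ small scatters light from the second pair at a rate of order one, so $p_1$ diffuses at a rate of order one. The friction along the first axis is only of order $|p_1|^{-3}$. This heuristic may well be familiar to specialists in narrow-line cooling, and we claim only the proof. The argument must also exclude a steady state whose tail avoids the coordinate hyperplanes.

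The classical counterpart of our problem is that of Markov chains with asymptotically vanishing drift, which goes back to Lamperti \cite{Lam63}; power-law tails for such chains are obtained in \cite{DKW13}. Similar tails occur in Sisyphus cooling, a different mechanism which needs a degenerate ground state \cite{ADKB23}. The associated Fokker--Planck equation is analyzed rigorously in \cite{FT21}. For quantum Markov semigroups, Fagnola and Rebolledo gave a Lyapunov criterion for the existence of an invariant state \cite{FR01} and described the support of such a state \cite{FR02}. Convergence to a faithful invariant state is treated in \cite{Fri78,FV82}. We use the ideas of these four papers in Section~\ref{S4}. They do not supply a Lyapunov operator for our model, nor a way to rule out a steady state.

The generator maps a function of the momentum to a purely off-diagonal term plus a recoil term, and the friction is not visible in either. We recover it by adding correctors which solve Poisson equations for the fast variables, namely the optical coherence and the position within a wavelength. Corrected Lyapunov functions are used for rapidly switching Markov processes in \cite{Kha12,ADPZ19}, and for fast oscillators in \cite{HM09,CEP15}. Here the correctors are operators, and the estimates have to be uniform across the resonant regions. Lower bounds on tails present a further difficulty. The classical proofs stop the process when it returns to a compact set, whereas in the quantum setting such a measurement changes the dynamics. We replace stopping by an iteration of resolvents. It shows that a steady state with light tails would have bounded energy on its support, and this is incompatible with recoil.

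\subsection{Organization of the paper}
Section~\ref{S2} describes the model and states the two theorems. Section~\ref{S3} contains the drift estimates. In Section~\ref{S4} we give a criterion for the existence of a steady state, exclude light tails, and prove convergence. The theorems are proved in Section~\ref{S5}. The main expansion is carried out in Appendix~\ref{AppA}, and two auxiliary lemmas are proved in Appendix~\ref{AppB}.

\subsection{Notation}
We write $e_1,\dots,e_d$ for the standard basis of $\RR^d$, $B_R$ for the centered ball of radius $R$, and $\re X\df(X+X^*)/2$. We set $\jb{y}\df(1+|y|^2)^{1/2}$ and
\begin{equation*}
\theta(p)\,\df\,\Bigl(\sum_{j=1}^d\jb{p_j}^{-2}\Bigr)^{1/2},\qquad p\in\RR^d\,.
\end{equation*}
A \emph{weight} is a Borel function $w\colon\RR^d\to[0,\infty)$ of at most polynomial growth such that $w(p+u)\le\Lambda w(p)$ for all $p$ and all $|u|\le1$. The least such $\Lambda\ge1$ is its \emph{modulus}. Positive constants $c,C$ may change from line to line. They may depend on the model, on fixed exponents, and on bounds for the moduli of the weights involved, but never on the parameters $R$, $\tilde R$ and $\tau$. A \emph{state} is a density matrix $\sigma$, and we write $\sigma(X)\df\tr(\sigma X)$.

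\section{The Model and Main Results}\label{S2}

Let $d\in\{1,2,3\}$. We choose units in which $\hbar$, the wave number and the recoil energy equal $1$. The atom has one ground level and $n$ excited levels of equal energy. In the momentum representation its Hilbert space is
\begin{equation*}
\fh\,\df\,L^2(\RR^d)\oplus L^2(\RR^d;\CC^n)\,,\qquad \psi=(\psi_{\rm g},\psi_{\rm e})\,,
\end{equation*}
and $\Pg,\Pe$ are the projections on the two summands. Functions of $p$ act by multiplication. The operator $S_u=e^{iu\cdot x}$ is the shift $(S_u\psi)(p)=\psi(p-u)$, so that $f(p)S_u=S_uf(p+u)$.

There is one beam for each wave vector $k\in\cK\df\{\pm e_1,\dots,\pm e_d\}$. Its amplitude and polarization are encoded in a vector $\Omega_k\in\CC^n$. With detuning $\delta\in\RR$, the Hamiltonian is
\begin{equation*}
H\,\df\,\begin{pmatrix}|p|^2&V^*\\ V&|p|^2-\delta\end{pmatrix},\qquad
V\df\sum_{j=1}^dV_j\,,\qquad V_j\df\sum_{k=\pm e_j}\Omega_kS_k\,.
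\end{equation*}

The excited levels decay at rate $\Gamma>0$. Let $\nu$ be the law of the first $d$ coordinates of a uniform point on the unit sphere of $\RR^3$. The emission pattern is a bounded, even, measurable function $N(u)$, with values in the nonnegative $n\times n$ matrices, such that $\int N\,\D\nu=I$. For $\varepsilon\in\CC^n$ let $L_{u,\varepsilon}\psi\df(S_u\,\varepsilon^*\psi_{\rm e},0)$. Denoting the columns of $N(u)^{1/2}$ by $\varepsilon_a(u)$, the generator in the Heisenberg picture is
\begin{equation*}
\cL X\,\df\,i[H,X]-\frac\Gamma2(\Pe X+X\Pe)+\cJ X\,,\qquad
\cJ X\,\df\,\Gamma\int\sum_{a=1}^nL_{u,\varepsilon_a(u)}^*XL_{u,\varepsilon_a(u)}\,\nu(\D u)\,.
\end{equation*}
This is a bounded normal perturbation of $i[|p|^2,\cdot\,]$, and it generates a semigroup $\cT_t$ of normal, unital, completely positive maps. With $K\df H-\frac{i\Gamma}2\Pe$ and $U_t\df e^{-itK}$, we have
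\begin{equation}\label{E-Dyson}
\cT_tX\,=\,U_t^*XU_t+\int_0^tU_s^*\,\cJ(\cT_{t-s}X)\,U_s\,\D s\,.
\end{equation}

The following holds throughout.

\begin{assumption}\label{A2.1}
\
\begin{itemize}
\item[(i)] $\omega_j\df|\Omega_{e_j}|=|\Omega_{-e_j}|>0$ for all $j$, and the vectors $\Omega_k$ span $\CC^n$.
\item[(ii)] $\Omega_k^*\Omega_{k'}=0$ whenever $k\cdot k'=0$.
\item[(iii)] If $d=1$, then $N(u)$ is invertible for almost every $u\in[-1,1]$.
\end{itemize}
\end{assumption}

The spanning condition discards levels which are never excited. Condition (ii) is void when $d=1$, so the two-level atom in a standing wave is covered, as are all polarizations for a $J=0\to1$ transition. For $d=3$, an example is given by standing waves along $e_1,e_2,e_3$ which are linearly polarized along $e_2,e_3,e_1$.

\subsection{Steady states}
Nothing confines the atom in space, so we use only observables which have the period of the light field. Let $\cM$ be the von Neumann algebra of bounded operators commuting with $e^{2\pi ip_j}$, $j=1,\dots,d$. It contains all bounded functions of $p$. Conjugation by $e^{2\pi ip_j}$ commutes with $\cT_t$, and hence $\cT_t\cM\subset\cM$.

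\begin{definition}
A state $\rho$ is \emph{steady} if $\rho(\cT_tX)=\rho(X)$ for all $t\ge0$ and $X\in\cM$. States which agree on $\cM$ are identified. We say that the atom \emph{escapes} if, for every state $\sigma$ and every $R>0$,
\begin{equation*}
\lim_{T\to\infty}\frac1T\int_0^T\sigma\bigl(\cT_t\Ind_{B_R}(p)\bigr)\,\D t\,=\,0\,.
\end{equation*}
\end{definition}

For a steady state $\rho$, we let $\mu(B)\df\rho(\Ind_B(p))$ denote its momentum distribution, and we set $\mue(B)\df\rho(\Ind_B(p)\Pe)$.

\subsection{The one-dimensional problem}
For $d=1$ define
\begin{equation*}
\xi\,\df\,\frac1{2\omega_1^2}\sum_{k=\pm1}\int u^2\,\Omega_k^*N(u)\Omega_k\,\nu(\D u)\,,\qquad
\beta\,\df\,\frac{2(1-\delta)}{1+\xi}\,.
\end{equation*}

\begin{theorem}\label{T2.1}
Let $d=1$. The following hold for all $\Gamma>0$ and $\omega_1>0$.
\begin{itemize}
\item[(i)] If $\beta>3$, there is a unique steady state $\rho$, and $\sigma(\cT_tX)\to\rho(X)$ as $t\to\infty$ for every state $\sigma$ and every $X\in\cM$.
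\item[(ii)] If $\beta>3$, the limit $\lim_{R\to\infty}R^{\beta-3}\mu(|p|>R)$ exists, and is finite and positive.
\item[(iii)] If $\beta\le3$, there is no steady state, and the atom escapes.
\end{itemize}
\end{theorem}

\begin{remark}
For dipole emission, $N(u)=\frac34(1+u^2)I$ and $\xi=\frac25$. In terms of the detuning $\delta-1$ from the recoil-shifted resonance, a steady state exists exactly when $\delta-1<-\frac{21}{10}$. Its mean kinetic energy is finite exactly when $\delta-1<-\frac72$.
\end{remark}

\subsection{The multidimensional problem}

\begin{theorem}\label{T2.2}
Let $d\in\{2,3\}$. For all values of $\delta$, $\Gamma$ and $\omega_1,\dots,\omega_d$, there is no steady state, and the atom escapes.
\end{theorem}

\begin{remark}
Theorem~\ref{T2.2} gives no time scale for the escape, so it is compatible with the long-lived thermal clouds seen in experiments. Without Assumption~\ref{A2.1}(ii), two-photon resonances appear on the planes $p_j=\pm p_l$. We do not treat that case.
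\end{remark}

\section{Drift Estimates}\label{S3}

A \emph{band operator} is a finite sum $X=\sum_{\lambda\in\ZZ^d}S_\lambda X_\lambda(p)$ whose coefficients $X_\lambda$ are measurable matrix functions of polynomial growth. Inequalities between band operators are understood as inequalities of quadratic forms on compactly supported functions. For a weight $w$, we write $X=O(w)$ if $|X_\lambda|\le Cw$ for all $\lambda$, and $X_\lambda=0$ for $|\lambda|>C$. Note that $O(w)O(w')=O(ww')$. If $Y=O(w)$, $s$ is a positive weight, and $E,F$ are band operators, then
\begin{equation}\label{E-CS}
\pm\re(E^*YF)\,\le\,C\,(E^*ws\,E+F^*ws^{-1}F)\,.
\end{equation}

The generator maps band operators to band operators. For $X=\bigl(\begin{smallmatrix}A&B^*\\B&A'\end{smallmatrix}\bigr)$, the blocks of $\cL X$ are
\begin{equation}\label{E-blocks}
\begin{aligned}
(\cL X)_{\rm gg}&=i[|p|^2,A]+i(V^*B-B^*V)\,,\\
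(\cL X)_{\rm eg}&=i[|p|^2,B]-(i\delta+\tfrac\Gamma2)B+i(VA-A'V)\,,\\
(\cL X)_{\rm ee}&=i[|p|^2,A']-\Gamma A'+i(VB^*-BV^*)+\Gamma\int S_u^*AS_u\,N(u)\,\nu(\D u)\,,
\end{aligned}
\end{equation}
and $[|p|^2,S_\lambda]=S_\lambda(2\lambda\cdot p+|\lambda|^2)$. If $X$ and $\cL X$ have bounded coefficients, then both lie in $\cM$, and
\begin{equation}\label{E-Dynkin}
\cT_tX-X\,=\,\int_0^t\cT_s\cL X\,\D s\,.
\end{equation}

\begin{definition}
For self-adjoint band operators $X,Y$ and a weight $W$, we write $X\pl_WY$ if $X\le Y+\cL Q$ for some self-adjoint band operator $Q=O(W)$.
\end{definition}

This relation is transitive and additive. A \emph{limit state} is a weak$^*$ cluster point in $\cM^*$, as $T\to\infty$, of the averages $T^{-1}\int_0^T\sigma\circ\cT_t\,\D t$ for some state $\sigma$. It is invariant, but need not be normal. Steady states are limit states. By \eqref{E-Dynkin}, every limit state $\varrho$ satisfies
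\begin{equation}\label{E-rule}
X\pl_WY\ \Longrightarrow\ \varrho(X)\le\varrho(Y)\,,
\end{equation}
provided that $\jb pW$ and the coefficients of $X$ and $Y$ are bounded.

Let $\Pi_j$ be the projection on the excited levels spanned by $\Omega_{\pm e_j}$. By Assumption~\ref{A2.1}, these projections are mutually orthogonal and add up to $\Pe$. Define
\begin{equation*}
a_k\df2k\cdot p+1-\delta+\tfrac{i\Gamma}2\,,\qquad
\Theta_j\df-\sum_{k=\pm e_j}\Omega_kS_k\,\bar a_k^{-1}\,,\qquad Z_j\df\Pi_j-\Theta_j\,.
\end{equation*}
We regard $\Theta_j$ and $V$ as operators on $\fh$ which map the ground component into the excited one. We have $\Theta_j=O(\jb{p_j}^{-1})$. The first lemma says that $\Pi_j\psi$ is close to $\Theta_j\psi$ on average, and that photons are scattered at a rate comparable to $\theta^2$.

\begin{lemma}\label{L3.1}
For every weight $w$,
\begin{equation*}
Z_j^*wZ_j\pl_wCw\jb{p_j}^{-2}\Pe\,,\qquad w\Pe\pl_wCw\theta^2\,,\qquad w\theta^2\pl_wCw\Pe\,.
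\end{equation*}
\end{lemma}

\begin{proof}
The definition of $\Theta_j$ gives $Z_jK=(|p|^2-\delta-\frac{i\Gamma}2)Z_j-\Theta_jV^*\Pe$. Since $\cL X=iK^*X-iXK+\cJ X$, we obtain
\begin{align*}
\cL(Z_j^*wZ_j)&=-\Gamma Z_j^*wZ_j+2\re(iZ_j^*w\Theta_jV^*\Pe)+\cJ(\Theta_j^*w\Theta_j)\\
&\le-\tfrac\Gamma2Z_j^*wZ_j+Cw\jb{p_j}^{-2}\Pe\,.
\end{align*}
This is the first relation. The second follows from it, because $w\Pi_j\le2Z_j^*wZ_j+2\Theta_j^*w\Theta_j$.

For the third, let $k=\pm e_j$, $h\df w\jb{p_j}^{-2}\Ind_{\{k\cdot p\ge0\}}$, and $\zeta\df\Omega_{-k}^*\Omega_k$. Let $Q_k$ have the blocks
\begin{equation*}
A=2\re\Bigl(i\zeta S_{2k}\frac h{4k\cdot p+4}\Bigr)\,,\qquad B=-i\Omega_kS_kh\,,\qquad A'=0\,.
\end{equation*}
Then $i(V^*B-B^*V)=2\omega_j^2h+2\re(\zeta S_{2k}h)$, and the last term is cancelled by $i[|p|^2,A]$. So $(\cL Q_k)_{\rm gg}=2\omega_j^2h$. The off-diagonal blocks of $\cL Q_k$ are $O(w/\jb{p_j})$, and the excited block is $O(w)$. Young's inequality yields
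\begin{equation*}
\cL(Q_{e_j}+Q_{-e_j})\,\ge\,\omega_j^2w\jb{p_j}^{-2}\Pg-Cw\Pe\,.
\end{equation*}
It remains to sum over $j$.
\end{proof}

Applying Lemma~\ref{L3.1} and \eqref{E-rule} to $we^{-|p|/R}$ and letting $R\to\infty$, we see that every steady state satisfies
\begin{equation}\label{E-rate}
c\int w\theta^2\,\D\mu\,\le\,\int w\,\D\mue\,\le\,C\int w\theta^2\,\D\mu\qquad\text{for every weight }w\,.
\end{equation}

We now introduce the averaged operators. Let $b\df2(1-\delta)$. Off the coordinate hyperplanes, define
\begin{equation*}
\pi_j\df\frac{\omega_j^2p_j^{-2}}{\sum_l\omega_l^2p_l^{-2}}\,,\qquad
\cA f\df\sum_{j=1}^d\pi_j\Bigl(\partial_j^2f-b\,\frac{\partial_jf}{p_j}\Bigr)\,.
\end{equation*}
Hyperplanes are $\nu$-null. Hence there is $\xi_0\in(0,1]$ such that $\xi_0I\le\int uu^{\mathsf T}\,\varepsilon^*N(u)\varepsilon\,\nu(\D u)\le I$ for all unit vectors $\varepsilon\in\CC^n$. We set
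\begin{equation*}
\cG f\,\df\,\cA f+\min_{\xi_0I\le\Sigma\le I}\tr(\Sigma\nabla^2f)\,,
\qquad\text{and, if }d=1\,,\qquad \cD f\,\df\,f''-\beta\,\frac{f'}p\,.
\end{equation*}
Since $\cG$ is a minimum of linear elliptic operators with no zeroth-order term, any $\cC^2$ function $\Psi$ which is convex and nondecreasing in each variable satisfies
\begin{equation}\label{E-convex}
\cG\,\Psi(f_1,f_2)\,\ge\,\partial_1\Psi\,\cG f_1+\partial_2\Psi\,\cG f_2\,.
\end{equation}

The proof of the next result is in Appendix~\ref{AppA}.

\begin{proposition}\label{P3.1}
Let $f\in\cC^2(\RR^d)$ be real, and let $w_1,\dots,w_d,v$ be weights such that
\begin{equation}\label{E-hyp}
|\partial_jf|\le|p_j|w_j\,,\qquad|\nabla\partial_jf|\le w_j\,,\qquad
\sup_{|u|\le1}|\nabla^2f(p+u)-\nabla^2f(p)|\le v(p)\,.
\end{equation}
Put $\eta\df v+\sum_jw_j/\jb{p_j}$ and $W\df v+\sum_j\jb{p_j}w_j$. Then
\begin{equation}\label{E-driftd}
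\bigl(\tfrac\Gamma2\cG f-C\eta\bigr)\Pe\,\pl_W\,\cL f\,.
\end{equation}
If $d=1$ and $\kappa\df\Gamma\omega_1^2(1+\xi)/4$, then also
\begin{equation}\label{E-drift1}
\pm\bigl(\cL f-\kappa\jb p^{-2}\cD f\bigr)\,\pl_W\,C\eta\jb p^{-2}\,.
\end{equation}
\end{proposition}

When $d=1$, we write $\hat\mu(\D p)\df\jb p^{-2}\mu(\D p)$.

\begin{corollary}\label{C3.1}
Let $\rho$ be steady, and let $f$ be as in Proposition~\ref{P3.1}. Suppose that some $\mue$-integrable weight $\bar w$ dominates $w_1,\dots,w_d$, $v$ and $\jb p^{-2}|f|$. Then
\begin{equation*}
\int\cG f\,\D\mue\le C\int\eta\,\D\mue\,,\qquad\text{and, if }d=1\,,\qquad
\Bigl|\int\cD f\,\D\hat\mu\Bigr|\le C\int\eta\,\D\hat\mu\,.
\end{equation*}
The constant depends on the weights only through their moduli.
\end{corollary}

\begin{proof}
Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $R\ge2$, the function $f\chi(|p|/R)$ satisfies \eqref{E-hyp} with $w_j$ replaced by
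\begin{equation*}
C\bigl(w_j+\bar w\min\{1,\jb p/R\}\bigr)e^{-|p|/R}\,,
\end{equation*}
and with $v$ modified in the same way. These weights decay exponentially, and their moduli are bounded uniformly in $R$. Apply Proposition~\ref{P3.1}, \eqref{E-Dynkin} and \eqref{E-rule}, and let $R\to\infty$. Dominated convergence applies, since $\bar w$ is $\mue$-integrable and, if $d=1$, also $\hat\mu$-integrable by \eqref{E-rate}.
\end{proof}

\section{Ergodic Properties}\label{S4}

We start with a criterion for the existence of a steady state.

\begin{lemma}\label{L4.1}
Either the atom escapes, or there is a steady state.
\end{lemma}

\begin{proof}
If the atom does not escape, some limit state $\varrho$ charges a ball. By Lemma~\ref{L3.1} and \eqref{E-rule} with $w=e^{-|p|}$, there is $R$ such that $E\df\Ind_{B_R}(p)\Pe$ satisfies $\varrho(E)>0$.

Let $y\ge0$ be a bounded $\ZZ^d$-periodic function of $p$. It commutes with $H$, so
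\begin{equation*}
\cL y\,=\,\Gamma\Bigl(\int y(p+u)N(u)\,\nu(\D u)-y\Bigr)\Pe\,.
\end{equation*}
Since $\varrho(\cL y)=0$, we get $\varrho(y\Pe)\le C\varrho((\nu*y)\Pe)$. Using this twice gives
\begin{equation}\label{E-smooth}
\varrho(y\Pe)\,\le\,C\,\|\nu*\nu*y\|_\infty\,.
\end{equation}
Decomposing $p$ modulo $\ZZ^d$ identifies $\cM$ with the algebra of bounded measurable functions on the torus whose values are operators on $\ell^2(\ZZ^d;\CC^{1+n})$. The fibers of $E$ have bounded rank. If $X_m\downarrow0$ in $\cM$, let $y_m$ be the fiberwise trace of $EX_mE$. Then $EX_mE\le y_m\Pe$, and $y_m\downarrow0$ boundedly almost everywhere. The measure $\nu*\nu$ has a density, so \eqref{E-smooth} implies $\varrho(EX_mE)\to0$. Thus $\varrho(E\,\cdot\,E)$ is normal.

Write $\varrho=\varrho_{\rm n}+\varrho_{\rm s}$, with $\varrho_{\rm n}$ normal and $\varrho_{\rm s}$ singular \cite[Section~III.2]{Tak79}. The functional $\varrho_{\rm s}(E\,\cdot\,E)$ is both singular and normal, so it vanishes, and $\varrho_{\rm n}(E)>0$. Next, $\varrho_{\rm n}\circ\cT_t$ is normal and is dominated by $\varrho$, hence by $\varrho_{\rm n}$. It has the same total mass as $\varrho_{\rm n}$, so the two are equal. After normalization, $\varrho_{\rm n}$ is the restriction to $\cM$ of a steady state.
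\end{proof}

Let $\rho$ be steady, with eigenvectors $\varphi_m$ for its positive eigenvalues. The support projection $P$ of $\rho$ in $\cM$ projects on the closure $\cS$ of
\begin{equation*}
\cS_0\,\df\,\operatorname{span}\{Y\varphi_m\colon Y\in\cM',\ m\ge1\}\,.
\end{equation*}
Every vector state given by an element of $\cS_0$ is dominated on $\cM$ by a multiple of $\rho$. We set $\cS_{\rm g}\df\{\phi\colon(\phi,0)\in\cS\}$.

\begin{lemma}\label{L4.2}
The space $\cS$ is invariant under $U_t$ for $t\ge0$. For $\nu$-almost every $u$, it is invariant under $L_{u,\varepsilon}$ for all $\varepsilon$ in the range of $N(u)$. Moreover, $\Pe\cS\ne\{0\}$ and $\cS_{\rm g}\ne\{0\}$.
\end{lemma}

\begin{proof}
We have $\rho(\cT_tP^\perp)=0$, and so $P(\cT_tP^\perp)P=0$. Both terms in \eqref{E-Dyson} are nonnegative. The first gives $P^\perp U_tP=0$. Dividing the second by $t$ and letting $t\to0$ gives $P\cJ(P^\perp)P=0$, which is the assertion on $L_{u,\varepsilon}$. By \eqref{E-rate}, $\rho(\Pe)>0$, so there is $\psi\in\cS$ with $\psi_{\rm e}\ne0$. As $\int N\,\D\nu=I$, one of the admissible operators $L_{u,\varepsilon}$ does not annihilate $\psi$.
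\end{proof}

The next proposition is the source of all our lower bounds.

\begin{proposition}\label{P4.1}
No steady state has finite momentum moments of all orders.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is such a state. Let $\cC$ be the set of states $\sigma$ with $\sigma\le\Lambda_\sigma\rho$ on $\cM$ for some constant $\Lambda_\sigma$. For $T>0$, the state $\sigma^T\df\int_0^\infty e^{-t}\sigma\circ\cT_{Tt}\,\D t$ obeys the same bound with the same constant. For $\sigma\in\cC$ and every band operator $X$,
\begin{equation}\label{E-resolvent}
\sigma(X)\,=\,\sigma^T(X-T\cL X)\,.
\end{equation}
Indeed, this follows from \eqref{E-Dynkin} for $\Ind_{B_R}X\Ind_{B_R}$, and the moment assumption allows us to let $R\to\infty$.

\emph{Step 1: a family of Lyapunov operators.} Fix $j$ and write $y=\jb{p_j}$. For $\tau\ge1$ and a large exponent $\ell\ge10$, let
\begin{equation*}
g_\tau\,\df\,\frac{y^\ell}{(y^4+\tau)^2}\,,\qquad w\,\df\,y^{-2}g_\tau\,.
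\end{equation*}
The logarithmic derivative $\lambda=y\partial_y\log g_\tau$ satisfies $\ell-8\le\lambda\le\ell$ and $y\partial_y\lambda\ge-8$. Hence $\partial_jg_\tau/p_j=\lambda w$, and $\partial_j^2g_\tau\ge\frac12(\lambda^2-\lambda-8)w$ for $|p_j|\ge1$. We fix $\ell$ so large that the last quantity exceeds $(|b|\ell+1)w$. Then $\cG g_\tau\ge\xi_0w$ for $|p_j|\ge1$, and $\cG g_\tau\ge-Cw$ everywhere.

Condition \eqref{E-hyp} holds with $w_j=Cw$, $v=Cw/y$, and $w_l=0$ for $l\ne j$, uniformly in $\tau$. On any bounded range of $p_j$ we have $g_\tau\le C\tau^{-2}$. Therefore $\frac\Gamma2\cG g_\tau-C\eta\ge cw-C\tau^{-2}$. By \eqref{E-driftd}, the last relation of Lemma~\ref{L3.1}, and $\theta\ge1/y$, there is an operator $X_\tau=g_\tau+O(g_\tau/y)$ such that
\begin{equation*}
\cL X_\tau\,\ge\,c_1y^{-4}g_\tau-C\tau^{-2}\,,\qquad
\pm(X_\tau-g_\tau)\,\le\,\tfrac15g_\tau+C\tau^{-2}\,,
\end{equation*}
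where $c_1>0$ does not depend on $\tau$.

\emph{Step 2: bounded energy on the support.} Note that $g_\tau-g_{2\tau}\le2\tau y^{-4}g_\tau$. With $T=3\tau/c_1$, it follows that $X_\tau-T\cL X_\tau\le\frac65g_{2\tau}+C/\tau$. Thus \eqref{E-resolvent} gives
\begin{equation*}
\sigma(g_\tau)\,\le\,\tfrac32\,\sigma^T(g_{2\tau})+C/\tau\qquad\forall\,\sigma\in\cC\,.
\end{equation*}
We iterate this with $\tau=1,2,4,\dots$, and use $g_\tau\le\tau^{-2}y^\ell$. After $m$ steps,
\begin{equation*}
\sigma(g_1)\,\le\,\bigl(\tfrac38\bigr)^m\Lambda_\sigma\,\rho(y^\ell)+C\sum_{i\ge0}\bigl(\tfrac34\bigr)^i\,.
\end{equation*}
Letting $m\to\infty$ removes the dependence on $\Lambda_\sigma$. Since $g_1\ge p_j^2/4$ and $j$ is arbitrary, $\sigma(|p|^2)\le C$ for all $\sigma\in\cC$. This applies to the unit vectors of $\cS_0$, and Fatou's lemma yields
\begin{equation}\label{E-bounded}
\||p|\psi\|\,\le\,C\|\psi\|\qquad\forall\,\psi\in\cS\,.
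\end{equation}

\emph{Step 3: recoil.} Since $\nu$ and $N$ are even, Lemma~\ref{L4.2} provides $u\ne0$ and $\varepsilon\ne0$ such that both $L_{u,\varepsilon}$ and $L_{-u,\varepsilon}$ preserve $\cS$. For $\phi\in\cS_{\rm g}$, Duhamel's formula gives
\begin{equation*}
t^{-1}L_{\pm u,\varepsilon}U_t(\phi,0)\,\longrightarrow\,(-iS_{\pm u}\,\varepsilon^*V\phi,0)\qquad\text{as }t\downarrow0\,.
\end{equation*}
So $S_{\pm u}\varepsilon^*V$ preserves $\cS_{\rm g}$. In the position representation, $\varepsilon^*V$ is multiplication by a nonzero trigonometric polynomial. It is therefore injective, and it commutes with $S_{\pm u}$. Take $\phi\in\cS_{\rm g}\setminus\{0\}$, and let $\phi_m$ be the normalization of $(\varepsilon^*V)^m\phi$. Both vectors $S_{\pm mu}\phi_m$ lie in $\cS_{\rm g}$, while
\begin{equation*}
\||p|S_{mu}\phi_m\|^2+\||p|S_{-mu}\phi_m\|^2\,\ge\,2m^2|u|^2\,.
\end{equation*}
This contradicts \eqref{E-bounded}.
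\end{proof}

The proof of the following lemma is in Appendix~\ref{AppB}.

\begin{lemma}\label{L4.3}
If $d=1$, every steady state is faithful on $\cM$, that is, $\cS=\fh$.
\end{lemma}

\begin{proposition}\label{P4.2}
If $d=1$ and $\rho$ is steady, then $\sigma(\cT_tX)\to\rho(X)$ for every state $\sigma$ and every $X\in\cM$. In particular, $\rho$ is the only steady state.
\end{proposition}

\begin{proof}
The first part of the argument is that of \cite{Fri78,FV82}. Let $X$ be self-adjoint, and let $Y$ be a weak$^*$ cluster point of $\cT_sX$ as $s\to\infty$. Then $\rho(Y)=\rho(X)$, and it suffices to show that $Y$ is a scalar. Fix $t>0$. The form
\begin{equation*}
\Delta(X',X'')\,\df\,\rho(X'^*X'')-\rho\bigl((\cT_tX')^*\,\cT_tX''\bigr)
\end{equation*}
is nonnegative on $\cM$ by the Schwarz inequality. The function $s\mapsto\rho((\cT_sX)^2)$ is nonincreasing, so $\Delta(\cT_sX,\cT_sX)\to0$. Hence $\Delta(Y,\cT_sX)\to0$, and $\Delta(Y,Y)=0$ by normality. With $Y_t\df\cT_tY$, faithfulness gives $\cT_t(Y^2)=Y_t^2$.

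Iterating \eqref{E-Dyson} expresses $\cT_t$ as an integral of maps $X\mapsto F^*XF$, where $F$ is a product of operators $U_s$ and $L_{u,\varepsilon}$. The integral of $\|(YF-FY_t)\psi\|^2$ equals $\langle\psi,(\cT_t(Y^2)-Y_t^2)\psi\rangle=0$. We apply this to $F=U_t$ and to $F=U_{t-s}L_{u,\varepsilon}U_s$, and let $s\uparrow t$. By continuity and Assumption~\ref{A2.1}(iii),
\begin{equation*}
YU_t=U_tY_t\,,\qquad YL_{u,\varepsilon}U_t=L_{u,\varepsilon}U_tY_t\qquad\forall\,|u|\le1\,,\ \varepsilon\in\CC^n\,.
\end{equation*}
As $U_t$ is invertible, $Y$ commutes with all these $L_{u,\varepsilon}$, and with their adjoints. So $Y$ commutes with all constant matrices and with all $S_u$. In particular, it is annihilated by the bounded part of $\cL$.

Each $Y_t$ is also a cluster point, so it has the same properties. Duhamel's formula then gives $Y_t=e^{itp^2}Ye^{-itp^2}$. Since $Y_t$ commutes with $S_u$, the operator $Y$ commutes with $e^{-itp^2}S_ue^{itp^2}=S_ue^{-it(2up+u^2)}$, and hence with $e^{2itup}$. By irreducibility of the Weyl operators, $Y$ is a scalar.
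\end{proof}

\section{Proofs of the Main Results}\label{S5}

\subsection{Proof of Theorem~\ref{T2.1}}
All test functions in this subsection are even, vanish at $0$, and are bounded. Each comes with a bounded weight $w$ such that
\begin{equation*}
|f'/p|+|f''|+\jb p|f'''|\,\le\,Cw\,.
\end{equation*}
For a steady state, Corollary~\ref{C3.1} with a constant $\bar w$ then gives
\begin{equation}\label{E-1d}
\Bigl|\int\cD f\,\D\hat\mu\Bigr|\,\le\,C\int\frac w{\jb p}\,\D\hat\mu\,.
\end{equation}

\emph{Step 1: existence.} Let $\beta>3$ and $R\ge1$. Take $f'=pw$ with $w=\jb p^2(1+p^2/R^2)^{-3}$. Then $f''\le3w$, so $\cD f\le-(\beta-3)w$. By \eqref{E-drift1}, there is $X=f+O(\jb pw)$ such that
\begin{equation*}
\cL X\,\le\,-c\,(1+p^2/R^2)^{-3}+C\Ind_{B_{R_0}}\,,
\end{equation*}
where $R_0$ does not depend on $R$. Since $f\ge p^2w/4$, we have $-C\le X\le C\jb p^4$. Let $\sigma$ be a state with compact momentum support. Using \eqref{E-Dynkin} and letting $R\to\infty$, we obtain
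\begin{equation*}
C\int_0^T\sigma(\cT_t\Ind_{B_{R_0}})\,\D t\,\ge\,cT-C\sigma(\jb p^4)\,.
\end{equation*}
So the atom does not escape. Lemma~\ref{L4.1} and Proposition~\ref{P4.2} now prove part (i).

\emph{Step 2: a moment bound.} Let $\rho$ be steady, and set $\bar\beta\df\max\{\beta,3\}$. We claim that
\begin{equation}\label{E-moment}
\int\jb p^{\bar\beta-2}\,\D\hat\mu\,<\,\infty\,.
\end{equation}
This is clear if $\beta\le3$. Otherwise take $f'=pw$ with $w=\jb p^{\beta-2}(1+p^2/R^2)^{-\beta}$. Then $\cD f\le-w$, and \eqref{E-1d} gives $\int w\,\D\hat\mu\le C\int w\jb p^{-1}\D\hat\mu$. Since $Cw/\jb p\le w/2+C'$, the left side is bounded uniformly in $R$, and the claim follows.

\emph{Step 3: the tail limit.} Let $\beta>3$. For $\phi\in\cC_c^\infty(0,\infty)$, put $I(\phi)\df\int\phi(s)s^{-\beta}\,\D s$, and define $F_{\phi,R}$ by
\begin{equation*}
F_{\phi,R}'(p)\,=\,-p^\beta\int_{p/R}^\infty\phi(s)s^{-\beta}\,\D s\,,\qquad p>0\,.
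\end{equation*}
Then $\cD F_{\phi,R}=R^{\beta-1}\phi(|p|/R)$. Suppose that $I(\phi)=I(\tilde\phi)$ and $1\le R\le\tilde R$. The derivative of $f=F_{\phi,R}-F_{\tilde\phi,\tilde R}$ vanishes outside $\{cR\le|p|\le C\tilde R\}$. So we may use the weight
\begin{equation*}
w\,=\,\jb p^{\beta-1}\min\{1,\jb p/R\}\,(1+p^2/\tilde R^2)^{-\beta}\,,
\end{equation*}
with constants depending on $\phi$ and $\tilde\phi$. By \eqref{E-1d},
\begin{equation*}
\Bigl|R^{\beta-1}\!\int\phi\Bigl(\frac{|p|}R\Bigr)\D\hat\mu-\tilde R^{\beta-1}\!\int\tilde\phi\Bigl(\frac{|p|}{\tilde R}\Bigr)\D\hat\mu\Bigr|
\,\le\,C\int\jb p^{\beta-2}\min\Bigl\{1,\frac{\jb p}R\Bigr\}\,\D\hat\mu\,.
\end{equation*}
The right side tends to $0$ as $R\to\infty$, by \eqref{E-moment}. Hence $R^{\beta-1}\int\phi(|p|/R)\,\D\hat\mu$ converges, and its limit depends only on $I(\phi)$. By linearity and positivity, the limit equals $c_*I(\phi)$ for some $c_*\ge0$. Replacing $\phi(s)$ by $s^2\phi(s)$ and approximating an indicator function, we get
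\begin{equation*}
R^{\beta-3}\mu(R<|p|\le2R)\,\longrightarrow\,c_*\int_1^2s^{2-\beta}\,\D s\,.
\end{equation*}
Summation over dyadic scales gives $R^{\beta-3}\mu(|p|>R)\to c_*/(\beta-3)$.

\emph{Step 4: the lower bound.} We show that no steady state satisfies
\begin{equation}\label{E-light}
\mu(|p|>R)\,=\,o(R^{3-\bar\beta})\,.
\end{equation}
For $\beta>3$, this gives $c_*>0$ and proves (ii). For $\beta\le3$, every probability measure satisfies \eqref{E-light}. So there is no steady state, and (iii) follows from Lemma~\ref{L4.1}.

Assume \eqref{E-light}. Fix $\ell\ge1$, and let
\begin{equation*}
q\,\df\,\jb p^{\bar\beta-1}\Bigl(\frac{\jb p}{1+\jb p/R}\Bigr)^\ell\,,\qquad
\tilde q\,\df\,\frac q{1+\jb p/R}\,.
\end{equation*}
Both $\tilde q$ and $q/\jb p$ are $\hat\mu$-integrable by \eqref{E-moment}. Take $f'=pq\,\chi(|p|/\tilde R)$, with $\chi$ as in Corollary~\ref{C3.1}, and $w=q(1+p^2/\tilde R^2)^{-\bar\beta}$. Since $\bar\beta\ge\beta$, differentiation gives
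\begin{equation*}
\cD f\,\ge\,\bigl(\ell\tilde q-Cq\jb p^{-2}\bigr)\chi(|p|/\tilde R)-Cq\,\Ind_{\{\tilde R\le|p|\le2\tilde R\}}\,.
\end{equation*}
The $\hat\mu$-integral of the last term is at most $CR^\ell\tilde R^{\bar\beta-3}\mu(|p|\ge\tilde R)$. It tends to $0$ as $\tilde R\to\infty$, by \eqref{E-light}. Thus \eqref{E-1d} yields
\begin{equation*}
\int\tilde q\,\D\hat\mu\,\le\,C\int\frac q{\jb p}\,\D\hat\mu\,=\,C\int\Bigl(\frac1{\jb p}+\frac1R\Bigr)\tilde q\,\D\hat\mu\,.
\end{equation*}
For large $R$, the contribution of large $|p|$ can be absorbed in the left side. So $\int\tilde q\,\D\hat\mu$ stays bounded as $R\to\infty$, and $\int\jb p^{\bar\beta-1+\ell}\,\D\hat\mu<\infty$. As $\ell$ is arbitrary, this contradicts Proposition~\ref{P4.1}. \qed

\subsection{Proof of Theorem~\ref{T2.2}}
We need a positive subsolution of $\cG$ which grows no faster than $|p|^4$. For $d=1$ and large $b$, no such function exists. The construction for $d\ge2$ is given in Appendix~\ref{AppB}.

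\begin{lemma}\label{L5.1}
Let $d\ge2$. There exist $\gamma\in[\frac52,4]$ and a function $F\in\cC^2(\RR^d)$, homogeneous of degree $\gamma$ and positive off the origin, such that $\nabla^2F$ is locally H\"older continuous with exponent $\frac12$ off the origin, and
\begin{equation}\label{E-barrier}
\cG F\,\ge\,c|p|^{\gamma-2}\,,\qquad
|\partial_jF/p_j|+|\nabla\partial_jF|\,\le\,C|p_j|^{1/2}|p|^{\gamma-5/2}\,.
\end{equation}
\end{lemma}

By Lemma~\ref{L4.1}, it suffices to exclude a steady state. Suppose that $\rho$ is one.

\emph{Step 1: a second moment.} Fix $j$ and $R\ge1$. Let $f$ be the even function of $p_j$ with $f(0)=0$ and
\begin{equation*}
\partial_j^2f\,=\,w\,\df\,\frac{\jb{p_j}^2}{1+\jb{p_j}^2/R^2}\,.
\end{equation*}
Then $0\le\partial_jf/p_j\le w$. Corollary~\ref{C3.1} applies with $\eta=Cw/\jb{p_j}$ and a constant $\bar w$. Since $\pi_j\jb{p_j}^2\le C\theta^{-2}$, we have
\begin{equation*}
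\cG f\,\ge\,\xi_0w-|b|\pi_jw\,\ge\,\xi_0w-C\theta^{-2}\,.
\end{equation*}
By \eqref{E-rate}, $\int\theta^{-2}\,\D\mue\le C$. The error term is at most $\xi_0w/2+C$, so $\int w\,\D\mue\le C$. Letting $R\to\infty$ and summing over $j$, we obtain
\begin{equation}\label{E-second}
\int\jb p^2\,\D\mue\,<\,\infty\,.
\end{equation}

\emph{Step 2: all moments.} Fix an integer $\ell\ge2$. Define the convex function $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$ and $\Phi'(y)=(y/(1+y/R))^\ell$. Put
\begin{equation*}
f\,\df\,\Phi(F)\,,\qquad w\,\df\,\jb p^{\gamma-2}\,\Phi'(\jb p^\gamma)\,.
\end{equation*}
We have $y\Phi''+y^2|\Phi'''|\le C\Phi'$. By Lemma~\ref{L5.1}, condition \eqref{E-hyp} holds with
\begin{equation*}
w_j=Cw\,\bigl(\jb{p_j}/\jb p\bigr)^{1/2}\,,\qquad v=Cw\jb p^{-1/2}\,,
\end{equation*}
and the moduli are bounded uniformly in $R$. Thus $\eta\le Cw\jb p^{-1/2}$. Since $\gamma\le4$, the bound \eqref{E-second} allows us to take $\bar w=CR^\ell\jb p^2$ in Corollary~\ref{C3.1}. By \eqref{E-convex} and \eqref{E-barrier}, $\cG f\ge cw-C$. Hence
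\begin{equation*}
\int w\,\D\mue\,\le\,C+C\int w\jb p^{-1/2}\,\D\mue\,,
\end{equation*}
and so $\int w\,\D\mue\le C$. Letting $R\to\infty$ shows that $\mue$ has moments of all orders. By \eqref{E-rate} and $\theta\ge\jb p^{-1}$, the same is true of $\mu$. This contradicts Proposition~\ref{P4.1}. \qed

\appendix

\section{Proof of Proposition~\ref{P3.1}}\label{AppA}

For a nonempty set $I\subset\{1,\dots,d\}$, let $\Pi_I,\Theta_I,Z_I$ be the sums of $\Pi_j,\Theta_j,Z_j$ over $j\in I$, and let $\theta_I^2\df\sum_{j\in I}\jb{p_j}^{-2}$. For the full set we write $\Theta$ and $Z$. Define
\begin{equation*}
r_j\df\frac{\Gamma\omega_j^2}{2\jb{p_j}^2}\,,\qquad r\df\sum_jr_j\,,\qquad \tau_j\df\frac{p_j}{2\jb{p_j}^2}\,.
\end{equation*}
For $k=\pm e_j$, we have
\begin{equation}\label{E-ak}
\frac1{a_k}=\pm\tau_j+O(\jb{p_j}^{-2})\,,\qquad
\frac{\Gamma\omega_j^2}{|a_k|^2}=\frac{r_j}2\bigl(1\mp b\tau_j+O(\jb{p_j}^{-2})\bigr)\,.
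\end{equation}
The next lemma eliminates the excited amplitude and averages out the standing wave.

\begin{lemma}\label{LA.1}
Let $w$ and $w'$ be weights.
\begin{itemize}
\item[(i)] If $Y=\Pe Y\Pe=O(w)$, then $\pm\re(Y\Pi_I-\Theta^*Y\Theta_I)\pl_{w/\theta_I}Cw\theta^2\theta_I$.
\item[(ii)] If $h=O(w)$ is a scalar function, then $\pm\re(S_{2e_j}h)\Pg\pl_wCw\theta/\jb{p_j}$.
\item[(iii)] If $h=O(w)$ is a real function and $|h(p+k)-h(p)|\le w'$ for $k\in\cK$, then
\begin{equation*}
\pm(\Gamma h\Pe-rh\Pg)\,\pl_{w/\theta}\,C(w\theta^3+w'\theta^2)\,.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $Y\Pi_I-\Theta^*Y\Theta_I=\Pe YZ_I+Z^*Y\Theta_I$, and $Y\Theta_I=O(w\theta_I)$. By \eqref{E-CS}, the real part is bounded on both sides by a multiple of
\begin{equation*}
w\theta_I\Pe+Z_I^*\,w\theta_I^{-1}Z_I+Z^*\,w\theta_I\theta^{-2}Z+w\theta_I\theta^2\,.
\end{equation*}
For any weight $s$, Lemma~\ref{L3.1} gives $Z_I^*sZ_I\pl_sCs\theta_I^2\Pe\pl_sCs\theta_I^2\theta^2$. The weights which occur are all at most $Cw/\theta_I$, and (i) follows.

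(ii) On $\{|p_j+1|<1\}$ we have $h=O(w\theta/\jb{p_j})$, so we may assume that $h$ vanishes there. Let $A\df\re(iS_{2e_j}h/(4p_j+4))$. The ground block of $\cL(A\Pg)$ is $-\re(S_{2e_j}h)$, and the other blocks are $O(w/\jb{p_j})$. By \eqref{E-CS}, these other blocks are bounded on both sides by $Cw\jb{p_j}^{-1}(\theta+\theta^{-1}\Pe)$. Now apply Lemma~\ref{L3.1}.

(iii) Use (i) with the full set $I$ to replace $h\Pe$ by $\Theta^*h\Theta$. By Assumption~\ref{A2.1}(ii), this operator acts on the ground component as
\begin{equation*}
\sum_j\sum_{k=\pm e_j}\frac{\omega_j^2\,h(p+k)}{|a_k|^2}+\sum_j\re(S_{2e_j}h_j)\,,
\end{equation*}
with scalar functions $h_j=O(w\jb{p_j}^{-2})$. The first sum is $rh/\Gamma+O(w\theta^3+w'\theta^2)$ by \eqref{E-ak}, and the second is covered by (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.1}]
Write $X\approx Y$ if $\pm(X-Y)\pl_WC\eta\theta^2$. By Lemma~\ref{L3.1}, a self-adjoint $O(\eta)$ term in the excited block is $\approx0$. We will often use $\jb{p_j}^{-1}\le\theta$.

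\emph{Step 1: the first corrector.} Let $Q$ have zero diagonal blocks and
\begin{equation*}
B\,\df\,\sum_{k\in\cK}\Omega_kS_kb_k\,,\qquad b_k\,\df\,\frac{f(p+k)-f(p)}{a_k}\,.
\end{equation*}
Then $Q=O(W)$, so $\cL f\approx\cL(f+Q)$. By \eqref{E-blocks}, the off-diagonal blocks of $\cL(f+Q)$ vanish. Put $\phi_j\df\tau_j\partial_jf$. This function is real, and \eqref{E-hyp} and \eqref{E-ak} give
\begin{equation}\label{E-phi}
\phi_j=O(w_j)\,,\qquad\nabla\phi_j=O(w_j/\jb{p_j})\,,\qquad b_{\pm e_j}=\phi_j+O(w_j/\jb{p_j})\,.
\end{equation}

\emph{Step 2: the ground block.} By Assumption~\ref{A2.1}(ii), $i(V^*B-B^*V)$ equals
\begin{equation*}
\sum_j\sum_{k=\pm e_j}\Bigl[\frac{\Gamma\omega_j^2}{|a_k|^2}\bigl(f(p+k)-f(p)\bigr)
+i\,\Omega_{-k}^*\Omega_k\,S_{2k}\bigl(b_k(p)-\bar b_{-k}(p+2k)\bigr)\Bigr]\,.
\end{equation*}
The coefficient of $S_{\pm2e_j}$ is $O(w_j/\jb{p_j})$ by \eqref{E-phi}, so these terms are $\approx0$ by Lemma~\ref{LA.1}(ii). By Taylor's formula and \eqref{E-ak}, the remaining terms add up to $\frac12rh+O(\eta\theta^2)$, where
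\begin{equation*}
h\,\df\,\sum_j\frac{r_j}r\bigl(\partial_j^2f-2b\phi_j\bigr)\,.
\end{equation*}

We have $h=O(w)$ with $w\df\theta^{-2}\sum_jw_j\jb{p_j}^{-2}$. The gradient of $\log(r_j/r)$ is $O(\theta)$, so the increments of $h$ over unit steps are $O(v+w\theta)$. Also $w\theta\le\eta$ and $w/\theta\le W$. Lemma~\ref{LA.1}(iii) therefore gives $rh\Pg\approx\Gamma h\Pe$.

Moreover, $r_j/r-\pi_j=O(\jb{p_j}^{-2})$. Indeed, if all $|p_l|\ge1$, the relative difference is $O(\theta^2)$, and otherwise both terms are $O(\jb{p_j}^{-2})$. Since $2\phi_j-\partial_jf/p_j=O(w_j\jb{p_j}^{-2})$, it follows that $h=\cA f+O(\eta)$. Thus the ground block is $\approx\frac\Gamma2\cA f\,\Pe$.

\emph{Step 3: the stimulated term in the excited block.} By \eqref{E-phi},
\begin{equation*}
i(VB^*-BV^*)\,=\,\sum_j2\re(iV\phi_jV_j^*)+O(\eta)\,.
\end{equation*}
Let $\Xi_l\df V_l^*\Theta_l=V^*\Theta_l$ and $\Xi\df\sum_l\Xi_l$. Lemma~\ref{LA.1}(i) with $I=\{j\}$ shows that the $j$th term is $\approx2\re(i\Xi^*\phi_j\Xi_j)$. The two beams on an axis have equal intensity, so \eqref{E-ak} gives, with $\zeta_l\df\Omega_{-e_l}^*\Omega_{e_l}$,
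\begin{equation*}
\Xi_l\,=\,-\bigl(\zeta_lS_{2e_l}-\bar\zeta_lS_{-2e_l}\bigr)\tau_l+O(\jb{p_l}^{-2})\,.
\end{equation*}
Hence $\Xi_l=O(\jb{p_l}^{-1})$ and $\Xi_l^*=-\Xi_l+O(\jb{p_l}^{-2})$. The operator $\Xi_l$ acts only on the variable $p_l$, so $\Xi$ commutes with $\Xi_j$. Up to $O(\theta^2w_j/\jb{p_j})$, the $j$th term therefore equals
\begin{equation*}
-i(\Xi\phi_j\Xi_j-\Xi_j\phi_j\Xi)\,=\,-i\bigl([\Xi,\phi_j]\Xi_j-[\Xi_j,\phi_j]\Xi\bigr)\,.
\end{equation*}
By \eqref{E-phi}, this is $O(\theta w_j\jb{p_j}^{-2})$. So the whole stimulated term is $\approx0$.

\emph{Step 4: the recoil term.} Since $\nu$ and $N$ are even, the rest of the excited block is
\begin{equation*}
\Gamma\int\bigl(f(p+u)-f(p)\bigr)N(u)\,\nu(\D u)\,=\,\tfrac\Gamma2\cN f+O(v)\,,\qquad
\cN f\df\int(u\cdot\nabla^2f\,u)\,N(u)\,\nu(\D u)\,.
\end{equation*}
We have shown that $\cL f\approx\frac\Gamma2(\cA f+\cN f)\Pe$. As matrices, $\cA f+\cN f\ge\cG f$. Together with $\eta\theta^2\pl_WC\eta\Pe$, this proves \eqref{E-driftd}.

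Now let $d=1$. By Step 2, the ground block is $\approx\frac r2(f''-bf'/p)\Pg$. By Lemma~\ref{LA.1}(i), (ii) and \eqref{E-ak},
\begin{equation*}
\tfrac\Gamma2\cN f\,\Pe\,\approx\,\tfrac\Gamma2\Theta^*(\cN f)\Theta\,\approx\,\tfrac r2\,\xi f''\Pg\,.
\end{equation*}
The two contributions add up to $\kappa\jb p^{-2}\cD f\,\Pg$. Since $\jb p^{-2}\cD f\,\Pe\approx0$, we obtain \eqref{E-drift1}.
\end{proof}

\section{Proofs of Lemmas~\ref{L4.3} and~\ref{L5.1}}\label{AppB}

\begin{proof}[Proof of Lemma~\ref{L4.3}]
By Lemma~\ref{L4.2}, Assumption~\ref{A2.1}(iii) and continuity, $\cS$ is invariant under $L_{u,\varepsilon}$ for all $|u|\le1$ and $\varepsilon\in\CC^n$. It is also invariant under $(z-K)^{-1}$ for $\im z>0$. Consider the closed subspace
\begin{equation*}
\cW\,\df\,\bigl\{\phi\in L^2(\RR)\colon S_u\phi\in\cS_{\rm g}\ \text{ for all }|u|\le\tfrac12\bigr\}\,.
\end{equation*}
It contains $\varepsilon^*\psi_{\rm e}$ for all $\psi\in\cS$, so it is nonzero. We first show that $\cW=L^2(\RR)$.

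Fix $\varepsilon$ such that $\alpha_\pm\df\varepsilon^*\Omega_{\pm1}$ are both nonzero. Let $R_u(z)\df S_u^*(z-K)^{-1}S_u$. This is the resolvent of $K$ with $p^2$ replaced by $(p+u)^2$. It is real analytic in $u$ in operator norm, because $pR_u(z)$ is bounded. Let $\phi\in\cW$, $|u|\le\frac14$ and $|u'|\le\frac34$. Applying $L_{u'-u,\varepsilon}(z-K)^{-1}$ to $(S_u\phi,0)$ gives
\begin{equation}\label{E-cont}
S_{u'}\,\varepsilon^*R_u(z)_{\rm eg}\,\phi\,\in\,\cS_{\rm g}\,.
\end{equation}
By analyticity, \eqref{E-cont} holds for all real $u$.

Fix $\zeta\in\CC\setminus\RR$, put $z=u^2+2u\zeta$, and let $|u|\to\infty$ with $u\im\zeta>0$. Let $R^0_u$ be the corresponding resolvent for $V=0$. Then $\|R^0_u\|\le C/|u|$, and $2uR_u^0$ converges strongly to $h(p)\df(\zeta-p)^{-1}$. The Neumann series in $V$ shows that $(2u)^2\varepsilon^*R_u(z)_{\rm eg}$ converges strongly to $h\,\varepsilon^*V\,h$. This operator equals
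\begin{equation*}
A_g\,\df\,\alpha_+S_1g+\alpha_-gS_{-1}\,,\qquad\text{with}\quad g(p)=h(p+1)h(p)=h(p+1)-h(p)\,.
\end{equation*}
An integrable function which annihilates all these $g$ is $1$-periodic, by uniqueness for the Cauchy transform, and so it vanishes. Their span is therefore weak$^*$ dense in $L^\infty(\RR)$. We conclude from \eqref{E-cont} that $S_{u'}A_g$ preserves $\cW$ for all $g\in L^\infty(\RR)$ and $|u'|\le\frac14$.

For an interval $I$ of length less than $1$, we have $A_{\Ind_I}^2=\alpha_+\alpha_-(\Ind_I+\Ind_{I+1})$. Multiplying this by the same identity for $I-1$, we see that $\Ind_I$ preserves $\cW$. So does $S_{u'}A_{\Ind_I}^2\Ind_I=\alpha_+\alpha_-S_{u'}\Ind_I$. Thus $\cW$ is invariant under all multiplications and all translations, and $\cW=L^2(\RR)$.

It follows that every element of $\cS^\perp$ has the form $\psi=(0,\psi_{\rm e})$. The space $\cS^\perp$ is invariant under $U_t^*$. So its intersection with the domain of $K^*$ is dense in it, and is mapped into $\cS^\perp$ by $K^*$. For $\psi$ in this intersection, the ground component of $K^*\psi$ is $V^*\psi_{\rm e}$, which must vanish. By density, $V^*\psi_{\rm e}=0$ on all of $\cS^\perp$. Applying this to $K^*\psi$ gives $V^*p^2\psi_{\rm e}=0$ as well. With $\psi_\pm\df\Omega_{\pm1}^*\psi_{\rm e}$, the two equations read
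\begin{equation*}
\psi_+(p+1)+\psi_-(p-1)=0\,,\qquad(p+1)^2\psi_+(p+1)+(p-1)^2\psi_-(p-1)=0\,.
\end{equation*}
Hence $\psi_\pm=0$ almost everywhere. Since $\Omega_{\pm1}$ span $\CC^n$, we get $\psi=0$, and so $\cS^\perp=\{0\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L5.1}]
If $b\le3$, take $\gamma=4$ and $F=\sum_jp_j^4$. Then
\begin{equation*}
\cG F\,=\,4(3-b)\sum_j\pi_jp_j^2+12\xi_0|p|^2\,,
\end{equation*}
and all assertions follow. For the rest of the proof, let $b>3$ and $\gamma=\frac52$. Define
\begin{equation*}
F_0\df\sum_j|p_j|^\gamma\,,\qquad M\df\Bigl(\sum_j\omega_j^2p_j^{-2}\Bigr)^{-1/2}\,,
\end{equation*}
with $M=0$ on the coordinate hyperplanes. Then $M$ is comparable to $\min_j|p_j|$, and $\pi_j=\omega_j^2M^2/p_j^2$. Off the hyperplanes,
\begin{equation*}
\partial_jM=\frac{M\pi_j}{p_j}\,,\qquad
\partial_j\partial_lM=3M\Bigl(\frac{\pi_j\pi_l}{p_jp_l}-\Ind_{\{j=l\}}\frac{\pi_j}{p_j^2}\Bigr)\,.
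\end{equation*}
Since $\sum_j\pi_j=1$, the Cauchy--Schwarz inequality gives $\nabla^2M\le0$. Also $|\nabla^iM|\le CM^{1-i}$ for $i\le3$. So $M^\gamma$ is of class $\cC^2$, and its Hessian is H\"older continuous with exponent $\frac12$.

Using $\nabla^2M^\gamma\le\gamma(\gamma-1)M^{\gamma-2}\nabla M\,\nabla M^{\mathsf T}$, we obtain
\begin{equation*}
\cG(-M^\gamma)\,\ge\,\gamma M^\gamma\sum_j\frac{\pi_j^2}{p_j^2}\bigl(b-(\gamma-1)(1+\pi_j)\bigr)
\,\ge\,\gamma(b-3)M^{1/2}\sum_j\frac{\pi_j^3}{\omega_j^2}\,\ge\,cM^{1/2}\,.
\end{equation*}
On the other hand, $\pi_j|p_j|^{1/2}\le CM^{1/2}$ and $F_0$ is convex, so $\cG F_0\ge c|p|^{1/2}-CM^{1/2}$. For a large constant $\Lambda$, the function $F_1\df F_0-\Lambda M^\gamma$ therefore satisfies $\cG F_1\ge c|p|^{1/2}$. Choose $m_0>0$ such that $F_1\ge F_0/2$ whenever $M\le m_0|p|$.

It remains to make the function positive away from the hyperplanes. Let $E\df\{|p|=1,\ M\ge m_0\}$, and define
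\begin{equation*}
z\df|p_1|^\gamma/F_0\,,\qquad F_2\df F_0\,e^{\lambda z}\,.
\end{equation*}
Because $d\ge2$, we have $\partial_1z\ne0$ on the compact set $E$. Hence, on $E$,
\begin{equation*}
\cG F_2\,\ge\,e^{\lambda z}\bigl(\xi_0\lambda^2F_0|\nabla z|^2-C\lambda-C\bigr)\,\ge\,1\,,
\end{equation*}
for a large $\lambda$, which we now fix. On the whole unit sphere, $|\cG F_2|\le C$. For $\epsilon>0$ put
\begin{equation*}
F\df\Psi(F_1,\epsilon F_2)\,,\qquad\Psi(s,t)\df\bigl((s^+)^3+t^3\bigr)^{1/3}\,.
\end{equation*}
On $\RR\times(0,\infty)$, the function $\Psi$ is convex and nondecreasing in each variable, and has locally Lipschitz second derivatives. By \eqref{E-convex},
\begin{equation*}
\cG F\,\ge\,\frac{(F_1^+)^2}{F^2}\,\cG F_1+\frac{\epsilon^3F_2^2}{F^2}\,\cG F_2\,.
\end{equation*}
On $E$, the first term is nonnegative, and the second is bounded below by a positive constant. On the rest of the unit sphere, the first term is at least $c/2$ for small $\epsilon$, and the second is at least $-C\epsilon$. Fixing a small $\epsilon$ and using homogeneity, we obtain $\cG F\ge c|p|^{1/2}$.

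Finally, $F$ is a function of the variables $|p_1|^\gamma,\dots,|p_d|^\gamma,M^\gamma$. This function is homogeneous of degree one, and has locally Lipschitz second derivatives where $F_0>0$. Each of these variables $y$ satisfies $|\partial_jy|\le C|p_j|^{3/2}$ and $|\nabla\partial_jy|\le C|p_j|^{1/2}$, and has a Hessian which is H\"older continuous with exponent $\frac12$. The chain rule gives the second bound in \eqref{E-barrier} and the stated regularity.
\end{proof}

\end{document}
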